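\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Prescribing the stationary density of an SDE driven by a fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No formula or closed equation is known that relates the drift of an additive fractional stochastic differential equation to its stationary density. We ask which densities occur. For every Hurst parameter $H\ge 1/2$, every dimension and every nondegenerate noise matrix, we prove that each density with finite Fisher information is the marginal of a stationary weak solution. The drift is square integrable, and it is a gradient wherever the density is locally bounded away from zero. The statement is false for every $H<1/2$. Nevertheless, for all $H\in(0,1)$, the stationary densities of smooth confining potentials are dense, in total variation, among all probability densities. The main tool is a sharp inequality, valid for $H\ge1/2$ without any convexity, which bounds the mean square force by the mean rate of volume contraction. We obtain it by time reversal and combine it with a fixed point argument for entropic optimal transport.

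\medskip
\noindent MSC class: primary 60G22, 60H10; secondary 62M09, 49Q22.
\end{abstract}

\section{Introduction}

Fractional Brownian motion (fBm) is the standard Gaussian model for a self-similar noise with memory. Combined with a restoring force, it produces stationary processes whose correlations decay slowly. The first object that one tries to learn from a long record of such a process is its marginal density.

We consider the equation in $\R^d$
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sigma\,dB_t,
\end{equation}
where $B$ is a $d$-dimensional fBm with Hurst parameter $H\in(0,1)$ and $\sigma$ is an invertible matrix. Hairer \cite{Hairer} proved that \eqref{eq:sde} has a unique stationary regime when $b$ is regular and dissipative. Its marginal has a density $\pi_b$, whose smoothness and tails were studied by Li, Panloup and Sieber \cite{LPS}. Kernel estimators of $\pi_b$ were analysed by Bertin, Klutchnikoff, Panloup and Varvenne \cite{BKPV}, and faster rates were obtained by Amorino, Nualart, Panloup and Sieber \cite{ANPS}. Panloup, Tindel and Varvenne \cite{PTV} estimate a parametric drift by fitting $\pi_b$ to the empirical measure.

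For $H=1/2$ the map $b\mapsto\pi_b$ is described by the Fokker--Planck equation. If $\sigma=I_d$, a density $\mu$ is stationary for $b=\frac12\nabla\log\mu$. This makes sense as soon as $\mu$ has finite Fisher information \cite{Carlen}, and no other density is stationary for a square integrable drift \cite{BR}. One may therefore choose the density first and the drift afterwards, as is done in the construction of minimax lower bounds \cite{AG}.

For $H\ne1/2$ there is no such description. The authors of \cite{ANPS} identify the missing correspondence between $b$ and $\pi_b$ as the obstacle to the usual construction. The Gibbs formula fails even qualitatively: in the simulations of \cite{GCM}, a potential with a single well has a stationary density with two modes. The results of \cite{BKPV,ANPS} are stated for densities in a H\"older class, but, to our knowledge, it was not known which members of the class belong to the model, even approximately and even for $d=1$.

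Two earlier works treat related questions. Hu, Ramanan and Salkeld \cite{HRS} prove a mimicking theorem for fractional noise, in which the law of a given process is reproduced by a drift that depends on the past of the path. Lacker, Shkolnikov and Zhang \cite{LSZ} construct stationary local stochastic volatility models with a prescribed marginal. They combine Schauder's theorem with a Fisher information estimate, as we do, but their system is an elliptic diffusion and the estimate comes from its Fokker--Planck equation.

\subsection{Our contribution}

Theorem \ref{th:exact} shows that the statement
\begin{center}
\emph{every density with finite Fisher information is a stationary density of \eqref{eq:sde}}
\end{center}
holds if and only if $H\ge1/2$. For a positive continuous density the drift can be taken of the form $b=-\nabla V$. Theorem \ref{th:dense} covers all $H\in(0,1)$: every density is a limit in total variation of stationary densities of smooth potentials that are quadratic outside a compact set.

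The role of the Gibbs formula is played by an inequality. For $H\ge1/2$, $\sigma=I_d$ and a confining potential $V$ with stationary density $\pi$, Theorem \ref{th:ineq} gives
\begin{equation}\label{eq:intro}
\frac1d\int|\nabla V|^2\,d\pi\ \le\ H\Gamma(2H)\Big(\frac1d\int\Delta V\,d\pi\Big)^{2-2H}.
\end{equation}
The potential may have any number of wells, of any depth. Equality holds for the isotropic fractional Ornstein--Uhlenbeck process.

To reach a target $\mu$, we construct a potential which pushes its own stationary law towards $\mu$, along an entropic optimal coupling and with a large stiffness $1/\eps$. The difficulty is to keep the force bounded as $\eps\to0$. For these potentials $\int\Delta V\,d\pi$ grows at most linearly with $\|\nabla V\|_{L^2(\pi)}$, so \eqref{eq:intro} yields a uniform bound. We then prove that stationary solutions are stable under weak convergence of the drifts.

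Several ingredients are borrowed. The representation of fBm through Ornstein--Uhlenbeck processes goes back to Carmona and Coutin \cite{CC}. The proof of \eqref{eq:intro} uses forward and backward martingales, as in Lyons and Zheng \cite{LZ}, and the change of variables behind the fluctuation theorems of statistical mechanics \cite{Seifert}. The sign of the mean volume contraction is classical for random flows \cite{Baxendale,Ruelle}. Enforcing a constraint on the density by a transport penalty is an idea of Brenier \cite{Brenier}; see also \cite{GM}. The new points are the inequality \eqref{eq:intro} and its use to solve the inverse problem.

Section \ref{s:main} states the results and their limitations, and Section \ref{s:ex} gives examples. Section \ref{s:prelim} contains the regularity and compactness estimates. Section \ref{s:mart} proves the inequality, and Section \ref{s:fixed} constructs the potentials. Theorems \ref{th:exact} and \ref{th:dense} are proved in Section \ref{s:proofs}. The proof of the compactness result is in the Appendix.

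\medskip
\noindent\textbf{Notations.} An absolutely continuous measure and its density are denoted by the same letter. We write $\|\cdot\|_1$ for the norm of $L^1(\R^d,dx)$, $\|\sigma\|$ for the operator norm, $\mathbb W_2$ for the quadratic Wasserstein distance, and $\mathsf B_R$ for the closed centred ball of radius $R$. The difference operator is $D_hf=f(\cdot+h)-f$. The Fisher information of a probability measure is $I(\mu)=4\int|\nabla\sqrt\mu|^2dx$ if $\mu$ has a density with $\sqrt\mu\in W^{1,2}(\R^d)$, and $I(\mu)=\infty$ otherwise. We set
\[
c_H=H\Gamma(2H),\qquad c_{H,\sigma}=\|\sigma\|^2c_H,\qquad
\mathsf E(\mu)=d\,c_{H,\sigma}^{1/H}\Big(\frac{I(\mu)}d\Big)^{\frac{1-H}H}.
\]

\section{Model assumptions and main results}\label{s:main}

Given a two-sided Brownian motion $W$ in $\R^d$, let $B$ be defined by the Mandelbrot--Van Ness formula
\begin{equation}\label{eq:mvn}
B_t=\alpha_H\int_\R\Big((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\Big)dW_s ,
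\end{equation}
where $\alpha_H$ is such that each coordinate has variance $|t|^{2H}$. For $H=1/2$ we take $B=W$.

\begin{definition}\label{def:stat}
Let $b:\R^d\to\R^d$ be Borel. A stationary solution with drift $b$ is a pair $(X,W)$ of continuous processes indexed by $\R$, where $W$ is a two-sided Brownian motion, such that:
\begin{enumerate}
\item[(a)] for every $t$, $(W_{t+r}-W_t)_{r\ge0}$ is independent of $\F_t=\sigma(X_s,W_s-W_t:s\le t)$;
\item[(b)] the law of $(X_{t+\cdot},W_{t+\cdot}-W_t)$ does not depend on $t$;
\item[(c)] $\E|b(X_0)|<\infty$, and $X_t-X_s=\int_s^tb(X_r)\,dr+\sigma(B_t-B_s)$ for all $s<t$.
\end{enumerate}
The law of $X_0$ is called the marginal of the solution.
\end{definition}

For Lipschitz drifts, this says that the law of $(X_0,(W_s)_{s\le0})$ is an invariant distribution in the sense of \cite{Hairer,ANPS}. For regular drifts we use the following assumption.

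\medskip
\noindent$\mathbf{(D)}$: \emph{$b$ is $\mathcal C^1$ and globally Lipschitz, and there are $C,\kappa>0$ such that}
\[
(b(x)-b(y))\cdot(x-y)\le C-\kappa|x-y|^2,\qquad x,y\in\R^d.
\]
It holds for every $\mathcal C^1$ Lipschitz drift that is contractive outside a compact set, with no restriction on the expansion inside that set. The next statement is classical for $H=1/2$ and is due to Hairer \cite{Hairer} otherwise; see also \cite[Proposition 3.1]{PTV}.

\begin{proposition}\label{prop:hairer}
Assume $\mathbf{(D)}$. A stationary solution exists, and all stationary solutions have the same marginal $\pi_b$. If $X$ solves \eqref{eq:sde} on $\R_+$, with $X_0$ independent of $B$ and having all moments, then $\sup_{t\ge0}\E|X_t|^p<\infty$ for every $p$, and the law of $X_t$ converges to $\pi_b$ in total variation.
\end{proposition}

When $b=-\nabla V$ we write $\pi_V$ for $\pi_b$. For a density $\mu$, let $O_\mu$ be the open set of points near which $\mu$ is essentially bounded away from zero. If $\mu$ is continuous, then $O_\mu=\{\mu>0\}$.

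\begin{theorem}\label{th:exact}
Let $d\ge1$ and let $\sigma$ be invertible.
\begin{enumerate}
\item[(i)] Let $H\in[1/2,1)$. Every probability density $\mu$ with $I(\mu)<\infty$ is the marginal of a stationary solution whose drift satisfies
\begin{equation}\label{eq:energy}
\int|b|^2d\mu\le\mathsf E(\mu).
\end{equation}
Moreover, $b=-\nabla V$ almost everywhere on $O_\mu$, for some $V\in W^{1,2}_{\rm loc}(O_\mu)$.
\item[(ii)] Let $H\in(0,1/2)$. There is a positive $\mathcal C^1$ density with Gaussian tails and finite Fisher information which is not the marginal of any stationary solution.
\end{enumerate}
\end{theorem}

Part (ii) comes from a regularity property shared by all stationary densities.

\begin{proposition}\label{prop:besov}
Let $H\in(0,1)$ and let $k>1/H-1$ be an integer. The marginal $\pi$ of any stationary solution has a density, and
\[
\|D_h^k\pi\|_1\le C\,|h|^{\frac1H-1}\int|b|\,d\pi,\qquad h\in\R^d,
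\]
where $C$ depends only on $d,H,\sigma,k$.
\end{proposition}

If an arbitrarily small error is allowed, smooth potentials suffice and the restriction on $H$ disappears.

\begin{theorem}\label{th:dense}
Let $d\ge1$ and let $\sigma$ be invertible.
\begin{enumerate}
\item[(i)] Let $H\in(0,1)$. For every probability density $\mu$ there are potentials $V_n\in\mathcal C^\infty(\R^d)$, each equal to a positive multiple of $|x|^2$ outside a compact set, such that $\|\pi_{V_n}-\mu\|_1\to0$.
\item[(ii)] Let $H\in[1/2,1)$. For every compactly supported probability measure $\mu$ and every $L>0$,
\[
\inf_V\mathbb W_2^2(\pi_V,\mu)\le\min\big\{d\,c_{H,\sigma}L^{-2H},\ \mathsf E(\mu)L^{-2}\big\},
\]
where the infimum is over smooth $V$ such that $-\nabla V$ satisfies $\mathbf{(D)}$ and $\nabla^2V\le L\,I_d$.
\end{enumerate}
\end{theorem}

Our last result involves the mean rate of volume contraction per coordinate,
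\[
\Theta(b)=-\frac1d\int\dv b\ d\pi_b .
\]

\begin{theorem}\label{th:ineq}
Let $H\in[1/2,1)$ and assume $\mathbf{(D)}$. Then $\Theta(b)>0$, and every $f\in\mathcal C^2(\R^d)$ with bounded Hessian satisfies
\begin{equation}\label{eq:general}
\Big(\int\nabla f\cdot b\ d\pi_b\Big)^2\le d\,c_H\,\Theta(b)^{2-2H}\int|\sigma^\top\nabla f|^2d\pi_b .
\end{equation}
In particular, if $b=-\nabla V$, then
\begin{equation}\label{eq:gradient}
\int|\nabla V|^2d\pi_V\le d\,c_{H,\sigma}\,\Theta(b)^{2-2H}
\qquad\text{and}\qquad
\int|\nabla V|^2d\pi_V\le\mathsf E(\pi_V).
\end{equation}
\end{theorem}

Theorem \ref{th:exact} applies directly to the anisotropic H\"older classes $\mathcal H_d(\beta,L)$ of \cite{ANPS}. When all $\beta_i\ge2$, their members are Lipschitz and satisfy $|\partial_i^2\mu|\le L_i$.

\begin{corollary}\label{cor:holder}
Let $\mu$ be a compactly supported density in $\mathcal H_d(\beta,L)$, with $\min_i\beta_i\ge2$. For every $H\in[1/2,1)$ and every invertible $\sigma$, $\mu$ is the marginal of a stationary solution whose drift is a gradient on $\{\mu>0\}$.
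\end{corollary}

\begin{proof}
Since $\mu\ge0$, Taylor's formula gives $|\partial_i\mu|^2\le2L_i\mu$. Hence $I(\mu)<\infty$.
\end{proof}

\begin{remark}
When the potential is unrestricted, a stationary density of finite Fisher information thus carries no information on $\sigma$ or on $H\in[1/2,1)$. By Theorem \ref{th:dense}(i), for any $H$, no property of densities that is nontrivial and closed in total variation is shared by all smooth gradient models. Procedures that recover the noise parameters from the marginal alone must rely on restrictions on the drift.
\end{remark}

\begin{remark}
By Liouville's formula, $-d\,\Theta(b)$ is the mean exponential growth rate of the Jacobian determinant of the flow. For $d=1$ it is the Lyapunov exponent, which is therefore negative for all $H\ge1/2$ and all noise intensities. For large noise in any dimension, see \cite{BG} and the references there.
\end{remark}

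\begin{remark}
The solution in Theorem \ref{th:exact}(i) is a weak solution, obtained as a limit of stationary solutions with smooth drifts satisfying $\mathbf{(D)}$. We do not prove that it is ergodic or unique for its drift, nor that the potential is unique, or smooth when $\mu$ is smooth. For $H<1/2$ we do not know whether every smooth density is attained exactly.
\end{remark}

\section{Examples}\label{s:ex}

Let $\sigma=I_d$ and $V(x)=\frac12\sum_i\theta_ix_i^2$ with $\theta_i>0$. The coordinates are independent fractional Ornstein--Uhlenbeck processes with variances $c_H\theta_i^{-2H}$. Thus
\[
\int|\nabla V|^2d\pi_V=c_H\sum_i\theta_i^{2-2H},\qquad
\Theta=\frac1d\sum_i\theta_i,\qquad
I(\pi_V)=\frac1{c_H}\sum_i\theta_i^{2H}.
\]
If the $\theta_i$ are equal, both inequalities in \eqref{eq:gradient} are equalities, so the constants are optimal. In general, the first one reduces to the concavity of $\theta\mapsto\theta^{2-2H}$. It therefore fails for $H<1/2$ and $d\ge2$.

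For an empirical measure $\mu=n^{-1}\sum_i\delta_{y_i}$, the potentials built in the proof of Theorem \ref{th:dense}(ii) have the form
\[
V(x)=L\Big(\frac{|x|^2}2-\delta\log\sum_{i=1}^ne^{(x\cdot y_i-v_i)/\delta}\Big).
\]
A suitable choice of the numbers $v_i$ gives $\mathbb W_2^2(\pi_V,\mu)\le d\,(c_{H,\sigma}L^{-2H}+\delta)$, whatever the number and the positions of the points.

\section{Preliminary bounds}\label{s:prelim}

In this section $H\in(0,1)$. The first lemma is an integrated form of the method of \cite{FP,Romito}, which compares the solution with a conditionally Gaussian variable.

\begin{lemma}\label{lem:reg}
Let $(X,W)$ be a stationary solution with drift $b$ and marginal $\pi$. Let $Z$ be $\F_0$-measurable with $|Z|\le1$, and let $t>0$. The signed measure $A\mapsto\E[Z\mathbf 1_A(X_t)]$ has a density $q$, and for every integer $k\ge1$,
\begin{equation}\label{eq:reg}
\|D_h^kq\|_1\le C\Big(\frac{|h|}{t^H}\Big)^k+C\int|b|\,d\pi\int_0^tr^{-H}\min\Big\{1,\Big(\frac{|h|}{r^H}\Big)^k\Big\}dr,
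\end{equation}
where $C$ depends only on $d,H,\sigma,k$.
\end{lemma}

\begin{proof}
For $r\in[0,t]$ put $N_r=X_r+\sigma(B_t-B_r)$. Then $N_t=X_t$ and $dN_r=b(X_r)dr$. So, for $f\in\mathcal C_c^\infty$,
\[
f(X_t)=f(N_0)+\int_0^t\nabla f(N_r)\cdot b(X_r)\,dr .
\]
By \eqref{eq:mvn}, $N_r=\bar N_r+\alpha_H\sigma\int_r^t(t-s)^{H-1/2}dW_s$, where $\bar N_r$ is $\F_r$-measurable. The second term is independent of $\F_r$ and has density $g_{t-r}$, where $g_r$ is the centred Gaussian density with covariance $\alpha_H^2(2H)^{-1}r^{2H}\sigma\sigma^\top$. Conditioning on $\F_r$ and integrating by parts, we get $\E[Zf(X_t)]=\int fq$ with
\[
q(y)=\E\big[Zg_t(y-\bar N_0)\big]-\int_0^t\E\big[Z\,b(X_r)\cdot\nabla g_{t-r}(y-\bar N_r)\big]dr .
\]
The integral converges in $L^1$ because $\|\nabla g_r\|_1=Cr^{-H}$. By scaling,
\[
\|D_h^kg_t\|_1\le C(|h|t^{-H})^k,\qquad \|D_h^k\nabla g_r\|_1\le Cr^{-H}\min\{1,(|h|r^{-H})^k\},
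\]
and \eqref{eq:reg} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:besov}]
Take $Z=1$, so that $q=\pi$, and let $t\to\infty$. Since $H<1<H(k+1)$, the last integral in \eqref{eq:reg} converges to a constant multiple of $|h|^{1/H-1}$.
\end{proof}

The next result says that weak convergence of the drifts is enough to pass to the limit in \eqref{eq:sde}. It expresses the averaging effect of an irregular path (compare \cite{CG}), and is proved in the Appendix.

\begin{proposition}\label{prop:closure}
Consider stationary solutions with drifts $b_n$ and marginals $\pi_n$. Assume that $(\pi_n)$ is tight and that $\sup_n\int|b_n|^2d\pi_n<\infty$. Then there is a stationary solution, with drift $b$ and marginal $\pi$, such that along a subsequence
\[
\|\pi_n-\pi\|_1\to0,\qquad b_n\pi_n\to b\pi\ \text{ weakly in }L^1,\qquad
\int|b|^2d\pi\le\liminf_n\int|b_n|^2d\pi_n .
\]
\end{proposition}

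We shall work with drifts of the form
\begin{equation}\label{eq:form}
b(x)=\frac{a(x)-x}\eps,\qquad a\text{ of class }\mathcal C^1\text{ and Lipschitz},\quad |a|\le R .
\end{equation}
They satisfy $\mathbf{(D)}$. By variation of constants, a stationary solution satisfies
\[
X_0=\frac1\eps\int_{-\infty}^0e^{r/\eps}a(X_r)\,dr+\sigma\int_{-\infty}^0e^{r/\eps}dB_r .
\]
Consequently,
\begin{equation}\label{eq:tail}
|X_0|\le R+\eps^H|\sigma U|\qquad\text{for some }U\sim\mathcal N(0,c_HI_d).
\end{equation}

\begin{lemma}\label{lem:stab}
Let $b_n$ and $b$ be of the form \eqref{eq:form}, with the same $\eps$ and $R$. If $b_n\to b$ pointwise, then $\|\pi_{b_n}-\pi_b\|_1\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, Proposition \ref{prop:closure} applies to every subsequence. Let $\pi$ be the marginal that it provides. Since $b_n\to b$ locally boundedly, the limiting drift equals $b$ $\pi$-almost everywhere. Changing the drift on a $\pi$-null set does not affect Definition \ref{def:stat}. Hence $\pi=\pi_b$ by Proposition \ref{prop:hairer}.
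\end{proof}

\section{The forward--backward martingale decomposition}\label{s:mart}

We first bound the cost of treating the terminal value of the solution as if it were independent of the noise.

\begin{lemma}\label{lem:fluct}
Assume $\mathbf{(D)}$. Let $\Xi$ be a continuous Gaussian process on $[0,T]$, with $\Xi_0=0$, which is measurable with respect to a $\sigma$-field $\mathcal G$. Let $X_0\sim\mathcal N(0,I_d)$ be independent of $\mathcal G$, and let $X_t=X_0+\int_0^tb(X_r)dr+\sigma\Xi_t$. Let $(\mathcal E(y))_{y\in\R^d}$ be a positive $\mathcal B(\R^d)\otimes\mathcal G$-measurable field such that $\E\,\mathcal E(y)\le1$ for every $y$ and $\log\mathcal E(X_T)$ is integrable. Then
\[
\E\log\mathcal E(X_T)\le\Sigma_T(\Xi):=\frac12\E|X_T|^2-\int_0^T\E\dv b(X_t)\,dt .
\]
\end{lemma}

\begin{proof}
For a fixed path $\Xi$, the map $X_0\mapsto X_T$ is a $\mathcal C^1$ diffeomorphism of $\R^d$ with Jacobian determinant $\exp\int_0^T\dv b(X_t)dt$. Let $\nu$ be the standard Gaussian density. A change of variables, conditionally on $\mathcal G$, gives
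\[
\E\Big[\mathcal E(X_T)\,\frac{\nu(X_T)}{\nu(X_0)}\,e^{\int_0^T\dv b(X_t)dt}\Big]=\int\nu(y)\,\E\,\mathcal E(y)\,dy\le1 .
\]
We conclude by Jensen's inequality, since $\log(\nu(X_0)/\nu(X_T))\le|X_T|^2/2$.
\end{proof}

By Proposition \ref{prop:hairer}, $\Sigma_T(B)/T\to d\,\Theta(b)$ as $T\to\infty$. The choice $\mathcal E=1$ therefore shows that, under $\mathbf{(D)}$,
\begin{equation}\label{eq:second}
\Theta(b)\ge0\qquad\text{for every }H\in(0,1).
\end{equation}

\subsection{Proof of Theorem \ref{th:ineq}}

\emph{Step 1: a reversible approximation of the noise.} Let $H>1/2$ and
\[
m(d\gamma)=\frac{H(2H-1)}{\Gamma(2-2H)}\gamma^{1-2H}d\gamma,\qquad\gamma>0.
\]
For $t,\lambda>0$ we have
\[
\int e^{-\gamma t}m(d\gamma)=H(2H-1)t^{2H-2},\qquad\int\frac{m(d\gamma)}{\gamma+\lambda}=c_H\lambda^{1-2H}.
\]
For $N\ge1$ and $1\le j\le N^2$, put $\gamma_j=j/N$ and $m_j=m((\gamma_j-1/N,\gamma_j])$. If $\phi\ge0$ is continuous, decreasing and $m$-integrable, then $\sum_jm_j\phi(\gamma_j)$ is at most $\int\phi\,dm$ and converges to it as $N\to\infty$. For $H=1/2$ we use a single index instead, with $\gamma_1=N$ and $m_1=N/2$. In both cases,
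\begin{equation}\label{eq:resolvent}
\sum_j\frac{m_j}{\gamma_j+\lambda}\le c_H\lambda^{1-2H}.
\end{equation}

Let $\eta^j$ be independent stationary Ornstein--Uhlenbeck processes in $\R^d$, solving $d\eta^j=-\gamma_j\eta^jdt+\sqrt{2\gamma_j}\,dW^j$. Set
\[
\xi=\sum_j\sqrt{m_j}\,\eta^j,\qquad B^N_t=\int_0^t\xi_r\,dr .
\]
The process $B^N$ is centred Gaussian, with stationary increments and independent coordinates. Each coordinate of $B^N_t$ has variance $\sum_jm_j\int_0^t\int_0^te^{-\gamma_j|r-s|}dr\,ds$, which is at most $t^{2H}$ and converges to $t^{2H}$. By Kolmogorov's criterion, $B^N\to B$ in law in $\mathcal C([0,T],\R^d)$, and all moments of $\sup_{t\le T}|B^N_t|$ are bounded uniformly in $N$.

\medskip
\emph{Step 2: the two martingales.} Fix $N$, $T$ and $\lambda>0$. Let $X$ be the process of Lemma \ref{lem:fluct}, with $\Xi=B^N$ and $\mathcal G$ generated by $\eta=(\eta^j)_j$. Define
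\[
a_j=\frac{\sqrt{m_j}}{\gamma_j+\lambda},\qquad A=\sum_ja_j^2,\qquad K=\sum_j\gamma_ja_j^2,
\]
\[
\zeta=\sum_ja_j\eta^j,\qquad\chi=\sum_j\gamma_ja_j\eta^j=\xi-\lambda\zeta .
\]
Then $M_t=\zeta_t-\zeta_0+\int_0^t\chi_rdr$ is a Brownian motion with covariance $2KI_d$ in the filtration generated by $X_0$ and $\eta$.

Write $\hat\eta_t=\eta_{T-t}$, and similarly $\hat\xi,\hat\zeta,\hat\chi$. A stationary Ornstein--Uhlenbeck process is reversible. Hence
\[
M^*_t=\hat\zeta_t-\hat\zeta_0+\int_0^t\hat\chi_r\,dr
\]
is a Brownian motion with covariance $2KI_d$ in the filtration of $\hat\eta$. For $y\in\R^d$, let $\hat X^y$ solve
\[
\frac d{dt}\hat X^y_t=-b(\hat X^y_t)-\sigma\hat\xi_t,\qquad\hat X^y_0=y .
\]
This process is adapted to the same filtration. With $F=\sigma^\top\nabla f$, define $\mathcal E(y)$ by
\[
K\log\mathcal E(y)=\int_0^T\big(F(\hat X^y_t)-\lambda\hat\zeta_t\big)\cdot dM^*_t-\int_0^T\big|F(\hat X^y_t)-\lambda\hat\zeta_t\big|^2dt .
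\]
It is the terminal value of a stochastic exponential, so $\E\,\mathcal E(y)\le1$.

The path $t\mapsto F(\hat X^y_t)$ is $\mathcal C^1$. Its integral against $M^*$ is thus defined pathwise, for all $y$ at once, by integration by parts. The integral of $\hat\zeta$ against $M^*$ is centred and does not involve $y$. We may therefore substitute $y=X_T$, for which $\hat X^y_t=X_{T-t}$. Reversing time in the pathwise integral, we find
\begin{align*}
\int_0^TF(X_{T-t})\cdot dM^*_t&=-\int_0^TF(X_t)\cdot d\zeta_t+\int_0^TF(X_t)\cdot\chi_t\,dt\\
&=-\int_0^TF(X_t)\cdot dM_t+2\int_0^TF(X_t)\cdot\chi_t\,dt .
\end{align*}
The integral against $M$ is a centred It\^o integral. Moreover,
\[
2F\cdot\chi-|F-\lambda\zeta|^2=2F\cdot\xi-|F|^2-\lambda^2|\zeta|^2,\qquad\E|\zeta_t|^2=dA,
\]
and the chain rule gives $F(X_t)\cdot\xi_t=\frac d{dt}f(X_t)-(\nabla f\cdot b)(X_t)$. Lemma \ref{lem:fluct} now yields
\begin{equation}\label{eq:finite}
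2\,\E[f(X_T)-f(X_0)]-\int_0^T\E\big[(2\nabla f\cdot b+|F|^2)(X_t)\big]dt\le Td\lambda^2A+K\,\Sigma_T(B^N).
\end{equation}

\medskip
\emph{Step 3: passage to the limit.} Fix $\lambda>\Theta(b)$, and take $T$ so large that $\Sigma_T(B)<Td\lambda$. The solution is a Lipschitz function of $X_0$ and of the driving path, for the uniform norm on $[0,T]$. By Step 1, the left side of \eqref{eq:finite} and $\Sigma_T(B^N)$ converge to the corresponding quantities for the noise $B$. For large $N$, the right side of \eqref{eq:finite} is thus at most
\[
Td\lambda(\lambda A+K)=Td\lambda\sum_j\frac{m_j}{\gamma_j+\lambda}\le Td\,c_H\lambda^{2-2H},
\]
by \eqref{eq:resolvent}. Let $N\to\infty$, divide by $T$, and let $T\to\infty$ using Proposition \ref{prop:hairer}. Finally let $\lambda\downarrow\Theta(b)$. We obtain
\[
-2\int\nabla f\cdot b\ d\pi_b-\int|\sigma^\top\nabla f|^2d\pi_b\le d\,c_H\Theta(b)^{2-2H}.
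\]
Replacing $f$ by $rf$ and optimizing over $r\in\R$ gives \eqref{eq:general}.

\medskip
\emph{Step 4: the remaining assertions.} Suppose that $\Theta(b)=0$. Choose $R$ such that $x\cdot b(x)<0$ for $|x|>R$. Apply \eqref{eq:general} to a radial $f$ which is constant on $\mathsf B_R$ and has a positive radial derivative outside. It follows that $\pi_b(\mathsf B_R)=1$. For a stationary solution, $\sigma B_1=X_1-X_0-\int_0^1b(X_r)dr$ would then be bounded, which is absurd. Hence $\Theta(b)>0$.

If $b=-\nabla V$, the choice $f=V$ gives the first bound in \eqref{eq:gradient}. If moreover $I(\pi_V)<\infty$, then
\[
d\,\Theta(b)=-\int\nabla V\cdot\nabla\pi_V\,dx\le\|\nabla V\|_{L^2(\pi_V)}I(\pi_V)^{1/2}.
\]
Inserting this in the first bound gives the second. \qed

\section{Self-consistent potentials}\label{s:fixed}

In this section $H\in(0,1)$ and $\mu$ is a probability measure supported in $\mathsf B_R$. We fix a stiffness parameter $\eps>0$, an entropic parameter $\delta>0$ and a smoothing parameter $\rho\ge0$. Let $G$ denote an independent standard Gaussian vector.

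\begin{proposition}\label{prop:fixed}
There are smooth convex functions $u,v$ on $\R^d$, with $|\nabla u|\le R$ and $\nabla^2u$ bounded, with the following property. If
\begin{equation}\label{eq:V}
V(x)=\frac1\eps\Big(\frac{|x|^2}2-\E\,u(x+\rho G)\Big),\qquad\bar\pi=\pi_V*\mathcal N(0,\rho^2I_d),
\end{equation}
then, for all $x,y\in\R^d$,
\begin{equation}\label{eq:schr}
u(x)=\delta\log\int e^{(x\cdot y-v(y))/\delta}\mu(dy),\qquad
v(y)=\delta\log\int e^{(x\cdot y-u(x))/\delta}\bar\pi(dx).
\end{equation}
\end{proposition}

\begin{proof}
Given $v\in\mathcal C(\mathsf B_R)$, define $u$ by the first formula in \eqref{eq:schr}. Then $\nabla u(x)$ and $\delta\nabla^2u(x)$ are the mean and the covariance of the probability measure $e^{(x\cdot y-u(x)-v(y))/\delta}\mu(dy)$. So $u$ is smooth and convex, $|\nabla u|\le R$, and $\nabla^2u\le R^2\delta^{-1}I_d$. Define $V$ and $\bar\pi$ by \eqref{eq:V}. The drift $-\nabla V$ has the form \eqref{eq:form}, so $\bar\pi$ has Gaussian tails, uniformly in $v$, by \eqref{eq:tail}.

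Let $\tilde v$ be the right side of the second formula in \eqref{eq:schr}. It is smooth and convex on $\R^d$. For $y\in\mathsf B_R$ we have $|x\cdot y-u(x)+u(0)|\le2R|x|$, and hence
\[
|\nabla\tilde v(y)|\le\frac{\int|x|e^{2R|x|/\delta}\bar\pi(dx)}{\int e^{-2R|x|/\delta}\bar\pi(dx)}\le C_0,
\]
with $C_0$ independent of $v$. Thus $v\mapsto\tilde v-\tilde v(0)$ maps into itself the compact convex set of $C_0$-Lipschitz functions on $\mathsf B_R$ that vanish at $0$.

This map is continuous. Indeed, if $v_n\to v$ uniformly, then $u_n\to u$ and $\nabla u_n\to\nabla u$ uniformly on $\R^d$. Lemma \ref{lem:stab} gives $\bar\pi_n\to\bar\pi$ in $L^1$. By the uniform tail bound, $\tilde v_n\to\tilde v$ pointwise, and so uniformly on $\mathsf B_R$.

Schauder's theorem provides $v$ such that $\tilde v=v+c$ on $\mathsf B_R$ for a constant $c$. The measure
\begin{equation}\label{eq:coupling}
e^{(x\cdot y-u(x)-v(y))/\delta}\,\bar\pi(dx)\,\mu(dy)
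\end{equation}
has marginals $\bar\pi$ and $e^{c/\delta}\mu$, so $c=0$. It remains to extend $v$ to $\R^d$ by $\tilde v$.
\end{proof}

Let $(\bar X,Y)$ have the law \eqref{eq:coupling}, so that $\bar X\sim\bar\pi$ and $Y\sim\mu$. Differentiating \eqref{eq:schr} gives $\nabla u(\bar X)=\E[Y|\bar X]$ and $\nabla v(Y)=\E[\bar X|Y]$. Set
\[
\varphi(x)=\frac{|x|^2}2-u(x),\qquad P=Y-\nabla u(\bar X),\qquad Q=\bar X-\nabla v(Y),\qquad\Theta=\Theta(-\nabla V).
\]
Since $\delta\nabla^2u(\bar X)$ is the conditional covariance of $Y$,
\begin{equation}\label{eq:trace}
\eps\,d\,\Theta=d-\int\Delta u\ d\bar\pi=d-\frac{\E|P|^2}\delta .
\end{equation}
Together with \eqref{eq:second}, this gives
\begin{equation}\label{eq:P}
\E|P|^2\le d\delta,\qquad0\le\Theta\le1/\eps .
\end{equation}
The decomposition $\bar X-Y=\nabla\varphi(\bar X)-P$ is orthogonal, so
\begin{equation}\label{eq:pyth}
\E|\bar X-Y|^2=\int|\nabla\varphi|^2d\bar\pi+\E|P|^2=\E|\nabla\varphi(\bar X)+P|^2 .
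\end{equation}

The next two lemmas are entropic versions of familiar consequences of the displacement convexity of entropy, such as those in \cite{OV}. For another use of the covariance representation of $\nabla^2u$, see \cite{CP}.

\begin{lemma}\label{lem:fisher}
If $I(\mu)<\infty$, then $(\eps\,d\,\Theta)^2\le I(\mu)\,\E|\bar X-Y|^2$.
\end{lemma}

\begin{proof}
We have $\mu\in W^{1,1}$ and $\nabla\mu=s\mu$, with $\int|s|^2d\mu=I(\mu)$. Given $\bar X=x$, the density of $Y$ is a compactly supported $W^{1,1}$ function with logarithmic gradient $(x-\nabla v(y))/\delta+s(y)$. Integrating by parts in $y$ against $y-\nabla u(x)$, and then against $y-x$, we obtain
\[
d=-\frac{\E[P\cdot Q]}\delta-\E[P\cdot s(Y)],\qquad
d=\frac{\E|Q|^2}\delta+\E[(\bar X-Y)\cdot s(Y)].
\]
In the second identity we used $\E[Q|Y]=0$. Subtract it from twice the first, and use \eqref{eq:trace} and $2P+\bar X-Y=\nabla\varphi(\bar X)+P$. This gives
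\[
\eps\,d\,\Theta=-\frac{\E|P+Q|^2}\delta-\E\big[(\nabla\varphi(\bar X)+P)\cdot s(Y)\big].
\]
The claim follows from $\Theta\ge0$, the Cauchy--Schwarz inequality and \eqref{eq:pyth}.
\end{proof}

Let $S(p)=-\int p\log p$ denote the entropy of a density.

\begin{lemma}\label{lem:entropy}
If $\mu$ has a bounded density and $\rho>0$, then $S(\bar\pi)\ge S(\mu)-\frac d2\log(1+\delta/\rho^2)$.
\end{lemma}

\begin{proof}
Let $S_0$ be the entropy of $\mathcal N(0,I_d)$. For a density $p$ whose covariance has finite trace ${\rm Var}(p)$, Stam's inequality and the maximum entropy property of Gaussian laws \cite{DCT} state that
\[
S_0-\frac d2\log\frac{I(p)}d\le S(p)\le S_0+\frac d2\log\frac{{\rm Var}(p)}d .
\]
We apply these bounds to the conditional densities and average them with Jensen's inequality. By \eqref{eq:P}, the conditional entropy of $Y$ satisfies
\[
S(Y|\bar X)\le S_0+\tfrac d2\log\delta .
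\]
Given $Y=y$, the density of $\bar X$ has logarithmic gradient $\nabla\log\bar\pi(x)+(y-\nabla u(x))/\delta$. Since $\E[P|\bar X]=0$, its mean Fisher information is $I(\bar\pi)+\E|P|^2/\delta^2$. A convolution with $\mathcal N(0,\rho^2I_d)$ has Fisher information at most $d/\rho^2$. Hence
\[
S(\bar X|Y)\ge S_0-\tfrac d2\log(\rho^{-2}+\delta^{-1}).
\]
All the entropies are finite, because $\mu\log\mu$ is integrable and $|\log\bar\pi|$ grows at most quadratically. The chain rule $S(\bar\pi)-S(\mu)=S(\bar X|Y)-S(Y|\bar X)$ concludes the proof.
\end{proof}

\section{Proof of main results}\label{s:proofs}

We start with the estimate shared by Theorems \ref{th:exact}(i) and \ref{th:dense}(ii). Let $H\ge1/2$ and apply Proposition \ref{prop:fixed} with $\rho=0$, so that $\bar\pi=\pi_V$ and $V=\varphi/\eps$. Put
\[
w=\frac{\E|\bar X-Y|^2}{d\,\eps^2}.
\]
By \eqref{eq:pyth}, \eqref{eq:P} and Theorem \ref{th:ineq},
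\begin{equation}\label{eq:w1}
\frac1d\int|\nabla V|^2d\pi_V\le w\le c_{H,\sigma}\Theta^{2-2H}+\frac\delta{\eps^2}.
\end{equation}
If $I(\mu)<\infty$, Lemma \ref{lem:fisher} reads $\Theta^2\le wI(\mu)/d$. Therefore
\begin{equation}\label{eq:w2}
w\le c_{H,\sigma}\Big(\frac{I(\mu)}d\Big)^{1-H}w^{1-H}+\frac\delta{\eps^2}.
\end{equation}
The radius $R$ does not appear in this inequality.

\subsection{Proof of Theorem \ref{th:exact}}

(i) Let $\vartheta\in\mathcal C_c^\infty(\R^d,[0,1])$ be equal to $1$ on $\mathsf B_1$. For large $n$, put $\mu_n=z_n^{-1}\vartheta(\cdot/n)^2\mu$, where $z_n\to1$ is the normalizing constant. Then $\sqrt{\mu_n}\to\sqrt\mu$ in $W^{1,2}$, so $I(\mu_n)\to I(\mu)$.

Apply the construction above to $\mu_n$, with $\eps_n=1/n$ and $\delta_n=1/n^3$, and add an index $n$ to the resulting objects. By \eqref{eq:w2}, the sequence $(w_n)$ is bounded and
\[
\limsup_nd\,w_n\le\mathsf E(\mu).
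\]
In particular, $\E|\bar X_n-Y_n|^2\to0$, so $\pi_n:=\pi_{V_n}$ converges weakly to $\mu$. By \eqref{eq:w1}, the drifts $b_n=-\nabla V_n$ satisfy $\int|b_n|^2d\pi_n\le d\,w_n$. Proposition \ref{prop:closure} provides a stationary solution with marginal $\mu$, whose drift $b$ satisfies \eqref{eq:energy}. From now on we work along the subsequence given by that proposition.

It remains to show that $b$ is a gradient. Let $\psi_n(y)=(v_n(y)-|y|^2/2)/\eps_n$. Then
\[
b_n(\bar X_n)=\frac{\E[Y_n-\bar X_n\,|\,\bar X_n]}{\eps_n},\qquad
-\nabla\psi_n(Y_n)=\frac{\E[Y_n-\bar X_n\,|\,Y_n]}{\eps_n}.
\]
It follows that $\int|\nabla\psi_n|^2d\mu_n\le d\,w_n$ and that, for $\phi\in\mathcal C_c^\infty$,
\[
\Big|\int\phi\,b_n\,d\pi_n+\int\phi\,\nabla\psi_n\,d\mu_n\Big|
=\frac{\big|\E[(\phi(\bar X_n)-\phi(Y_n))(Y_n-\bar X_n)]\big|}{\eps_n}
\le\|\nabla\phi\|_\infty\,\eps_n\,d\,w_n\to0 .
\]
Since $\mu_n=\mu/z_n$ on $\mathsf B_n$, we deduce that $-\nabla\psi_n\to b$ weakly in $L^2(\mathsf B_r,\mu)$ for every $r$. The convergence therefore holds weakly in $L^2_{\rm loc}(O_\mu,dx)$. On each connected component of $O_\mu$, subtract from $\psi_n$ its mean over a fixed closed ball contained in that component. By the Poincar\'e inequality, the resulting functions are bounded in $W^{1,2}_{\rm loc}(O_\mu)$. Any weak limit point $V$ satisfies $b=-\nabla V$ on $O_\mu$.

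\medskip
(ii) Let
\[
\mu(x)=c\,e^{-|x|^2/2}\Big(2+\sum_{j\ge1}j^{-2}2^{-j}\cos(2^jx_1)\Big),
\]
where $c$ is the normalizing constant. The bracket is $\mathcal C^1$, lies between $1$ and $3$, and has a bounded derivative. So $I(\mu)<\infty$. The Fourier transform of $\mu$ is a sum of positive Gaussian functions, whence $\hat\mu(2^je_1)\ge c'j^{-2}2^{-j}$ for some $c'>0$. If $\mu$ were the marginal of a stationary solution, Proposition \ref{prop:besov} with $h=2^{-j}e_1$ would give
\[
|e^{i}-1|^k\,\hat\mu(2^je_1)\le\|D_h^k\mu\|_1\le C\,2^{-j(1/H-1)}.
\]
This is impossible, because $1/H-1>1$. \qed

\subsection{Proof of Theorem \ref{th:dense}}

For part (ii), take $\rho=0$ and $\eps=1/L$. Since $u$ is convex, $\nabla^2V\le L\,I_d$. Moreover $\mathbb W_2^2(\pi_V,\mu)\le d\,w/L^2$. As $\delta\to0$, the first bound follows from \eqref{eq:w1} and $\Theta\le L$, and the second from \eqref{eq:w2}.

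We turn to part (i), where Theorem \ref{th:ineq} is not available and Lemma \ref{lem:entropy} provides the compactness. By density in $L^1$, we may assume that $\mu$ is bounded and supported in $\mathsf B_R$.

\medskip
\emph{Step 1: choice of the parameters.} Let $\eps_n=1/n$. By \eqref{eq:tail}, all drifts of the form \eqref{eq:form} with $\eps=\eps_n$ satisfy $\|\eps_nb\|_{L^2(\pi_b)}\le C$. Lemma \ref{lem:reg}, with $Z=1$ and $k=t=1$, shows that for fixed $n$, $\|D_h\pi_b\|_1\to0$ as $h\to0$, uniformly over these drifts. We can thus choose $\rho_n\in(0,1/n]$ such that
\[
\|\pi_b*\mathcal N(0,\rho_n^2I_d)-\pi_b\|_1\le1/n
\]
for all of them. Apply Proposition \ref{prop:fixed} with $\eps_n$, $\rho_n$ and $\delta_n=\rho_n^2/n$. Write $b_n=-\nabla V_n$ and $\pi_n=\pi_{V_n}$. By Lemma \ref{lem:entropy},
\begin{equation}\label{eq:ent}
\liminf_nS(\bar\pi_n)\ge S(\mu).
\end{equation}

\emph{Step 2: compactness.} By \eqref{eq:tail}, the laws $\pi_n$ and $\bar\pi_n$ have Gaussian tails, uniformly in $n$. Together with \eqref{eq:ent}, this makes $(\bar\pi_n)$ uniformly integrable. Along a subsequence, $\bar\pi_n$ and $\pi_n$ converge weakly in $L^1$ to the same density $\pi$. By \eqref{eq:tail} again, $\pi$ is supported in $\mathsf B_R$.

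The functions $u_n-u_n(0)$ are convex and $R$-Lipschitz. Along a further subsequence they converge locally uniformly to a convex function $u$, and so do their Gaussian averages at scale $\rho_n$. By convexity, the gradients of both sequences converge to $\nabla u$ wherever $u$ is differentiable. With $\varphi=|x|^2/2-u$, we get
\[
\nabla\varphi_n\to\nabla\varphi\quad\text{and}\quad-\eps_nb_n\to\nabla\varphi\qquad\text{almost everywhere.}
\]
These fields are bounded by $R+|x|$. Egorov's theorem, uniform integrability and the tail bound then give, for $f\in\mathcal C_c^\infty$,
\begin{equation}\label{eq:limits}
-\int\nabla f\cdot\eps_nb_n\,d\pi_n\to\int\nabla f\cdot\nabla\varphi\,d\pi,\qquad
\int|\nabla\varphi_n|^2d\bar\pi_n\to\int|\nabla\varphi|^2d\pi .
\end{equation}

\emph{Step 3: identification of the limit.} For a stationary solution $X$ with drift $b_n$,
\[
f(X_{\eps_n}-\sigma B_{\eps_n})-f(X_0)=\int_0^{\eps_n}\nabla f(X_t-\sigma B_t)\cdot b_n(X_t)\,dt .
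\]
Take expectations. Since $\|\eps_nb_n\|_{L^2(\pi_n)}\le C$, removing the terms $\sigma B$ changes each side by $O(\eps_n^H)$. By stationarity, it follows that $\int\nabla f\cdot\eps_nb_n\,d\pi_n=O(\eps_n^H)$. Hence $\int\nabla f\cdot\nabla\varphi\,d\pi=0$ for every $f\in\mathcal C_c^\infty$.

Let $f$ run through mollifications of $\varphi$, cut off outside $\mathsf B_{R+1}$. Since $\pi$ is absolutely continuous and supported in $\mathsf B_R$, we obtain $\int|\nabla\varphi|^2d\pi=0$. By \eqref{eq:limits}, \eqref{eq:pyth} and \eqref{eq:P}, $\mathbb W_2(\bar\pi_n,\mu)\to0$.

\medskip
\emph{Step 4: convergence in total variation.} Let $p_n=(\bar\pi_n+\mu)/2$. Pinsker's inequality, applied to the relative entropies of $\bar\pi_n$ and of $\mu$ with respect to $p_n$, gives
\[
\tfrac14\|\bar\pi_n-\mu\|_1^2\le2S(p_n)-S(\bar\pi_n)-S(\mu).
\]
The entropy is upper semicontinuous for $\mathbb W_2$, so $\limsup_nS(p_n)\le S(\mu)$. By \eqref{eq:ent}, $\|\bar\pi_n-\mu\|_1\to0$, and therefore $\|\pi_n-\mu\|_1\to0$.

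Finally, fix $n$ and write $V_n=(|x|^2/2-\bar u)/\eps_n$, where $\bar u$ is smooth and Lipschitz. Replace $\bar u$ by $\vartheta(\cdot/r)\bar u$, with $\vartheta$ as in the previous proof. The gradients of these functions are bounded uniformly in $r\ge1$ and converge pointwise to $\nabla\bar u$ as $r\to\infty$. By Lemma \ref{lem:stab}, the stationary density changes by less than $1/n$ in $L^1$ if $r$ is large. The new potential equals $|x|^2/(2\eps_n)$ outside a compact set. \qed

\appendix
\section{Proof of Proposition \ref{prop:closure}}

Let $(X^n,W^n)$ be the solutions, let $B^n$ be given by \eqref{eq:mvn}, and put $C_1=\sup_n\int|b_n|^2d\pi_n$. We pass to subsequences without changing the notation.

\medskip
\emph{Step 1: marginals and drifts.} By Lemma \ref{lem:reg} with $k=t=1$, $\|D_h\pi_n\|_1\to0$ as $h\to0$, uniformly in $n$. By tightness and the Kolmogorov--Riesz theorem, we may assume that $\pi_n\to\pi$ in $L^1$. Then $\sqrt{\pi_n}\to\sqrt\pi$ in $L^2$. We may also assume that $b_n\sqrt{\pi_n}$ converges weakly in $L^2$ to some $\beta$. Put $b=\beta/\sqrt\pi$ on $\{\pi>0\}$ and $b=0$ elsewhere. Then $b_n\pi_n\to b\pi$ weakly in $L^1$, and
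\[
\int|b|^2d\pi\le\int|\beta|^2dx\le\liminf_n\int|b_n|^2d\pi_n .
\]

For an integer $\ell\ge1$, let $b_n^\ell=b_n\mathbf 1_{\{|b_n|\le\ell\}}$. By a diagonal extraction, $b_n^\ell$ converges weakly-$*$ in $L^\infty(dx)$, for every $\ell$, to a Borel field $b^\ell$ with $|b^\ell|\le\ell$. Thus $b_n^\ell\pi_n\to b^\ell\pi$ weakly in $L^1$. By Markov's inequality and weak lower semicontinuity,
\begin{equation}\label{eq:trunc}
\int|b_n-b_n^\ell|\,d\pi_n\le\frac{C_1}\ell,\qquad\int|b-b^\ell|\,d\pi\le\frac{C_1}\ell .
\end{equation}

\emph{Step 2: oscillations average out.} We claim that, for all $\ell$ and $t>0$,
\begin{equation}\label{eq:avg}
\E\Big|\int_0^t(b_n^\ell-b^\ell)(X^n_r)\,dr\Big|^2\to0 .
\end{equation}
Let $f_n$ be a coordinate of $(b_n^\ell-b^\ell)/(2\ell)$, and fix $r>0$. Then $\E[f_n(X^n_0)f_n(X^n_r)]=\int f_nq_n\,dx$, where $q_n$ is the density of Lemma \ref{lem:reg} at time $r$ with $Z=f_n(X^n_0)$. We have $|q_n|\le\pi_n$, and \eqref{eq:reg} holds uniformly in $n$. So $(q_n)$ is relatively compact in $L^1$. As $f_n$ is bounded and tends to $0$ weakly-$*$, we get $\int f_nq_n\,dx\to0$. By stationarity,
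\[
\E\Big(\int_0^tf_n(X^n_r)\,dr\Big)^2=2\int_0^t(t-r)\,\E[f_n(X^n_0)f_n(X^n_r)]\,dr,
\]
and \eqref{eq:avg} follows by dominated convergence.

\medskip
\emph{Step 3: the limiting process.} The path $X^n-X^n_0-\sigma B^n$ has derivative $b_n(X^n)$, and $\E\int_{-T}^T|b_n(X^n_r)|^2dr\le2TC_1$. Hence $(X^n,W^n,B^n)$ is tight for locally uniform convergence. Let $(X,W,B)$ be a limit in law. The law of $(W^n,B^n)$ does not depend on $n$, so $W$ and $B$ are related by \eqref{eq:mvn}. Properties (a) and (b) of Definition \ref{def:stat} are preserved under convergence in law.

Let $\phi:\R^d\to\R^d$ be bounded and continuous, and let $t>0$. Write
\[
b_n-\phi=(b_n-b_n^\ell)+(b_n^\ell-b^\ell)+(b^\ell-\phi).
\]
The portmanteau theorem, \eqref{eq:trunc}, \eqref{eq:avg} and the convergence of $\pi_n$ in $L^1$ give
\begin{align*}
\E\Big|X_t-X_0-\sigma B_t-\int_0^t\phi(X_r)\,dr\Big|
&\le\liminf_n\E\Big|\int_0^t(b_n-\phi)(X^n_r)\,dr\Big|\\
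&\le t\Big(\frac{C_1}\ell+\int|b^\ell-\phi|\,d\pi\Big)
\le t\Big(\frac{2C_1}\ell+\int|b-\phi|\,d\pi\Big).
\end{align*}
Let $\ell\to\infty$, and then $\phi\to b$ in $L^1(\pi)$. Since each $X_r$ has law $\pi$, we obtain $X_t-X_0=\int_0^tb(X_r)\,dr+\sigma B_t$ almost surely. Stationarity and continuity give property (c). \qed

\end{document}
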